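\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Periodicity and Limit Sets of Polygon Exchange Maps Are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\MM{\mathcal{M}}
\def\sS{\mathsf{s}}
\def\sB{\bar{\mathsf{s}}}
\def\sE{\mathsf{e}}

\begin{document}
\maketitle

\begin{abstract}
From any counter machine we construct a polygon exchange
transformation of the unit square, defined over $\Q(\sqrt 2)$.
If the machine halts, the map has finite order and its limit set
is empty. Otherwise the map has no periodic point and its limit set
is the whole square. A variant of the construction shows that
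ergodicity is undecidable. Thus the effective theory of quadratic
interval exchanges has no analogue in the plane, and the classification
of limit sets known for the octagonal PETs has no effective extension
to all polygon exchanges.
\end{abstract}

\section{Introduction}

\subsection{Background}

Cut a polygon $X$ into finitely many smaller polygons, and translate
the pieces so that they again fill $X$ without overlapping. The
resulting map $f$, which is undefined on the edges of the pieces,
is a {\it polygon exchange transformation\/}, or PET. It is
{\it defined over\/} a field if the vertices and the translation
vectors have coordinates in that field. It has {\it finite order\/}
if some iterate is the identity wherever it is defined.

The periodic points of $f$ form an open set. As in [{\bf S1}], the
{\it limit set\/} $\widehat\Lambda$ consists of those $p$ such that,
for every $n$, every neighborhood of $p$ contains a point whose first
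$n$ iterates are defined and distinct. The first questions one asks
about a PET are whether it has periodic points, whether they fill out
$X$, and what $\widehat\Lambda$ looks like.

In dimension one such questions are studied through Rauzy induction
[{\bf R}]. For an interval exchange over a quadratic field the theory
is effective. Boshernitzan [{\bf Bo}] gave an algorithm that tests
aperiodicity and minimality, and Boshernitzan and Carroll [{\bf BC}]
proved that induction produces only finitely many maps up to scaling.
A long-standing aim has been to find a comparable theory in the plane.
We show that no effective one exists.

\subsection{Prior Results}

Many particular planar systems have been understood by renormalization.
Examples are the quadratic piecewise rotations of [{\bf AKT}] and
[{\bf KLV}], and the families in [{\bf Hoo}] and [{\bf AKY}].
For the octagonal PETs, Schwartz [{\bf S0}], [{\bf S1}] obtained a
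complete answer. At irrational parameters the periodic points have
full measure. The orbit of the parameter under an explicit map tells
whether $\widehat\Lambda$ is a pair of disjoint arcs, a finite forest,
or a Cantor set. No general method is known; see the discussion in
[{\bf AKY}].

Piecewise {\it affine\/} maps of a square can simulate Turing machines
[{\bf Mo}], [{\bf KCG}]. Those constructions read the tape by
stretching the square. A PET stretches nothing, and it has zero
entropy [{\bf Bu}]. The order problem is also undecidable for finite
automata that walk on arbitrary colorings of $\Z^2$ [{\bf BKS}], but
there the coloring can carry the computation. We know of no earlier
undecidability theorem for piecewise isometries of a bounded planar
region.

\subsection{Undecidability of the Limit Set}

We recall two-counter machines in \S\ref{machines}. No algorithm
decides whether such a machine halts.

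\begin{theorem}[Main]
There is an algorithm which takes a two-counter machine $\MM$ and
produces a PET $f$ of the unit square, defined over $\Q(\sqrt 2)$,
with the following properties.
\begin{enumerate}
\item If $\MM$ halts, then $f$ has finite order and
$\widehat\Lambda$ is empty.
\item If $\MM$ does not halt, then $f$ has no periodic point and
$\widehat\Lambda$ is the whole square.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{ergodic}
There is an algorithm which takes $\MM$ and produces a PET of the unit
square, defined over $\Q(\sqrt 2)$, that is ergodic for area if and
only if $\MM$ does not halt.
\end{theorem}

\begin{corollary}
Each of the following questions is undecidable for planar PETs
over $\Q(\sqrt 2)$.
\begin{enumerate}
\item Does the map have finite order?
\item Is there a periodic point? Are the periodic points dense?
Do they have full measure?
\item Is the map ergodic?
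\item Is the limit set a pair of disjoint arcs? A finite forest?
A Cantor set?
\end{enumerate}
\end{corollary}

\startproof
Only the last item needs comment. By the Main Theorem of [{\bf S1}],
the limit set of the octagonal PET is a pair of disjoint arcs at the
parameter $\sqrt 2-1$, and a Cantor set at $\sqrt 2/2$. Place one of
these systems beside $f$. The limit set is unchanged if $\MM$ halts,
and otherwise it contains a square.
\endproof

In particular, no renormalization scheme that is effective enough to
answer one of these questions can cover all quadratic PETs in the
plane. By [{\bf Bo}], two is the least dimension in which the Main
Theorem can hold.The proof has two ideas. The first is a way to multiply without
stretching. We store an integer $\kappa$ as a point whose distance
from the origin is about $\mu^{-2\kappa}$, where $\mu$ is a fixed
constant. Multiplying $\kappa$ then means raising a distance to a
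power. We do this by sliding the point along a self-affine curve that
is invariant under a PET. The curve comes from a small eigenvalue of a
product of two multitwists, as in Thurston's construction [{\bf Th}].
One-sided Birkhoff sums like the ones we need were used for another
purpose in [{\bf BHM}]. Storing several counters in one integer goes
back to Minsky [{\bf Mi}] and Conway [{\bf Co}].

The second idea deals with orbits that do not follow any computation.
Every long orbit is forced to start the machine as a subroutine, and
it is turned back if the machine halts. This strategy is due to
P. K. Hooper [{\bf PH}] for Turing machines, and Kari and Ollinger
[{\bf KO}] gave a reversible version. In our setting the return
address is stored as a direction at the origin. We undo subroutines by
running them backwards, as in [{\bf Be}].

In \S 2 we collect preliminaries. In \S 3 we build two kinds of unit,
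and in \S 4 we wire them together to simulate $\MM$. In \S 5 we add
the subroutine calls. In \S 6 we prove the two theorems. No computer
calculation is used. Every constant we choose is governed by explicit
inequalities in $\Q(\sqrt 2)$, so the construction is algorithmic.
Our maps have edges in many directions, and we do not know whether the
theorems hold for rectangle exchanges.

\section{Preliminaries}

\subsection{Circuits}
\label{circuits}

From now on a {\it polygon\/} is a finite union of convex polygons.
All vertices, translations and linear maps are defined over
$\Q(\sqrt 2)$. We use the maximum norm $|z|$. We often work with a
finite disjoint union of polygons, called {\it sheets\/}, each with
its own copy of the plane.

We discard the null set of points whose orbits meet the boundary of a
polygon in the construction. This is harmless. The periodic points of
a PET form an open set, and an iterate that fixes almost every point
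fixes every point where it is defined.

A {\it circuit\/} on a polygon $X$ is an injective piecewise
translation $g$ from a subpolygon of $X$ into $X$. A {\it source\/} is
a point outside the image, and a {\it sink\/} is a point outside the
domain. A maximal orbit is a {\it chain\/}. A chain is either a
{\it cycle\/} or a sequence of distinct points. Since $g$ preserves
area and $X$ has finite area, almost every chain with a first point
also has a last point, and conversely.

Let $\Phi$ be an injective piecewise translation, let $\Omega$ be a
polygon, and let $C\subset\Omega$ be a polygon called the
{\it cut set\/}. The associated {\it unit\/} is a circuit with three
sheets: an input copy of $C$, the {\it body\/} $\Omega-C$, and an
output copy of $C$. It applies $\Phi$ on the first two sheets and
records the result in one of the last two. It is undefined when the
result leaves $\Omega$. Its chains are called {\it flights\/}. The
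flights from input to output realize the first return map of $\Phi$
to $C$. We may reverse a unit, or apply an invertible linear map to
all its sheets.

\subsection{Counter Machines}
\label{machines}

A {\it two-counter machine\/} has two nonnegative integer counters and
finitely many states, including a start state $q_0$ and a different
halting state. Each non-halting state carries one instruction, of one
of two forms.
\begin{itemize}
\item Add $1$ to counter $i$ and go to state $q'$.
\item If counter $i$ is $0$, go to $q'$. Otherwise subtract $1$ from
it and go to $q''$.
\end{itemize}
The machine {\it halts\/} if, started at $q_0$ with both counters $0$,
it reaches the halting state. This property is undecidable [{\bf Mi}].

We store the counters as the exponents of $3$ and $5$ in an integer
$\kappa\geq 1$, and we spend a factor of $11$ at each step. If $11$
does not divide $\kappa$, the computation is abandoned. Otherwise the
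step multiplies $\kappa$ by one of the numbers
\begin{equation}
\label{ratios}
\gamma\in\Big\{\frac{3}{11},\frac{5}{11},\frac{1}{11},
\frac{1}{33},\frac{1}{55}\Big\}.
\end{equation}
The ratio $\gamma$ and the next state depend only on the present state
and on $\kappa$ mod $165$. The number $\gamma\kappa$ is an integer,
and $165\gamma$ is an odd integer no larger than $75$.

A computation that starts at $q_0$ with $\kappa=15c+1$ can reach the
halting state only if $\MM$ halts. If $\MM$ halts in $n$ steps, the
computation reaches that state whenever $11^n$ divides $\kappa$.

\subsection{A Rotation}

Let $\mu=7+5\sqrt 2$. Its conjugate is $-1/\mu$, so for odd $a\geq 1$
the number $\mu^a-\mu^{-a}$ is an even integer, at least $14$. Put
$$
\Theta=\mu^{165},\qquad M=\Theta-\Theta^{-1},\qquad I=[-1,\Theta).
$$
For $x\in I$, exactly one of $x+1$ and $x-\Theta$ lies in $I$. Call it
$R(x)$, and give $x$ the letter $\mathtt a$ or $\mathtt b$
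accordingly. The map $R$ is an irrational rotation of the circle of
length $\Theta+1$.

Define words by
$$
w_{-1}=\mathtt b,\qquad w_0=\mathtt a,\qquad w_{k+1}=w_k^Mw_{k-1},
$$
and let $n_k$ be the length of $w_k$. The words $w_0,w_1,\dots$ are
prefixes of one infinite word $w$. Give $\mathtt a$ the value $1$ and
$\mathtt b$ the value $-\Theta$, and add values along words. Since
$\Theta^2=M\Theta+1$, the value of $w_k$ is $(-\Theta)^{-k}$. Let
$x_t$ be the value of the prefix of $w$ of length $t$.

By induction, a prefix of length $0<t<n_{k+1}$ has the form
\begin{equation}
\label{prefix}
w_k^{c_k}w_{k-1}^{c_{k-1}}\cdots w_j^{c_j},
\qquad 0\leq c_i\leq M,\qquad c_j\geq 1,\qquad c_{j+1}\leq M-1.
\end{equation}
Here missing digits are $0$. The last inequality holds because a digit
$M$ is followed by a digit $0$. We call $j$ the {\it level\/} of $t$.

\begin{lemma}
\label{rotation}
The itinerary of $0$ is $w$, and $R^t(0)=x_t$. Moreover:
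\begin{enumerate}
\item If $t$ has level $j$, then
$\Theta^{-j-1}<(-1)^jx_t<\Theta^{1-j}$.
\item If $0<t<n_{k+1}$, then $|x_t|\geq\Theta^{-k}$.
\item If $|\xi|<\Theta^{-k}$, then the itinerary of $\xi$ agrees with
$w$ for $n_{k+1}-2$ letters.
\end{enumerate}
\end{lemma}

\startproof
We have $(-\Theta)^jx_t=c_j-c_{j+1}/\Theta+c_{j+2}/\Theta^2-\cdots$.
Since $M\sum_{i\geq1}\Theta^{-2i}=1/\Theta$, this lies strictly between
$1-(M-1+1/\Theta)/\Theta=1/\Theta$ and $M+1/\Theta=\Theta$.
This proves Item 1. It also shows that every $x_t$ lies in the interior
of $I$, which gives the first assertion.

Item 2 follows from Item 1 when $j<k$, and from
$|x_t|=c_k\Theta^{-k}$ when $j=k$. If $x_t$ is within $|\xi|$ of an
endpoint of $I$, then $|x_{t+1}|\leq|\xi|$. So Item 2 shows that
$x_t+\xi\in I$ for $t\leq n_{k+1}-2$, which gives Item 3.
\endproof

\section{Readers and Dividers}

\subsection{Readers}

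Fix $L_0\geq 1$ and $L\geq 10\Theta L_0$. A {\it reader\/} is the unit
with
$$
\Phi(x,y)=(R(x),y),\qquad
\Omega=I\times\{|y|\leq 1/(2L)\},\qquad C=\{|x|<L|y|\}.
$$
It measures the size of $y$ against the powers of $\Theta$. Every
flight with $y\neq 0$ is finite, and its length is bounded in terms of
a lower bound on $|y|$.

\begin{lemma}[Reader]
Consider the flight from an input point $(\xi,y)$ with
$|\xi|\leq L_0|y|$.
\begin{enumerate}
\item Suppose it ends at $(x,y)$ with $|x|\leq\frac23L|y|$. Then, for
some $k\geq1$,
$$
x=\xi+(-\Theta)^{-k},\qquad L|y|\leq 2\Theta^{1-k},\qquad
|\xi|\leq\Theta^{-k}/5.
$$
\item Suppose $2\Theta^{-k}\leq L|y|\leq\Theta^{1-k}/2$. Then the
flight ends at $(x,y)$ with $x=\xi+(-\Theta)^{-k}$, and
$\frac{L}{3\Theta}|y|\leq|x|\leq\frac23L|y|$.
\end{enumerate}
\end{lemma}

\startproof
If $R^t(\xi)$ and $\xi$ both have modulus less than $1/2$, their
difference lies in $I$ and so equals $x_t$.

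For Item 1, let $t$ be the return time. Then
$|x_t|\leq(\frac23L+L_0)|y|$. For $0<t'<t$ we have
$|x_{t'}|\geq(L-L_0)|y|>|x_t|$, or else the orbit would have returned
at time $t'$. By Item 2 of Lemma \ref{rotation}, $t=n_k$ for some $k$,
and $k\geq 1$ because $|x_t|<1$. Taking $t'=n_{k-1}$ gives
$\Theta^{1-k}\geq L|y|/2$. The bound on $\xi$ follows.

For Item 2, we have $|x_t|\geq\Theta^{1-k}\geq 2L|y|$ for $0<t<n_k$,
so there is no return before time $n_k$. At that time
$|x|\leq(L/2+L_0)|y|\leq\frac23L|y|$. The lower bound on $|x|$ follows
from Item 1.
\endproof

\subsection{A Self-Affine Cocycle}

Fix an odd integer $a$ with $1\leq a\leq 75$, and put
$$
\theta=\mu^a,\qquad m=\theta-\theta^{-1}.
$$
Then $m$ is even and $14\leq m\leq M-2$. Choose signs $\sigma_i$,
for $i\in\Z/M$, so that
$$
\sigma_i=1\ \text{ for odd } i,\qquad \sigma_0=-1,\qquad
\sigma_{2}=\sigma_{-2}=1,\qquad \sum_i\sigma_i=m.
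$$
No two minus signs are adjacent. Hence the sum of $\sigma$ over an arc
of $\Z/M$ is at least $-1$. By looking at the complementary arc, it is
at most $m+1$. If an arc begins with three plus signs, its initial
subarcs of length at least $2$ have sum at least $2$.

A {\it mode\/} is a triple $\omega=(i,\ell_0,\ell_1)$ with
$i\in\Z/M$, $\ell_0,\ell_1\in\{\pm1\}$ and $\ell_0\ell_1=\sigma_i$.
We call $i$ its {\it position\/}. Let $Q$ be the set of modes. We
define two permutations of $Q$.
\begin{itemize}
\item $\pi_0$ adds $1$ to the position and preserves $\ell_1$.
\item $\pi_1$ subtracts $1$ from the position and preserves $\ell_0$.
\end{itemize}
Indices on $\pi$ and $\ell$ are taken mod $2$. Every cycle of $\pi_k$
has length $M$. On such a cycle $\ell_{k+1}$ is constant and
$\ell_k=\ell_{k+1}\sigma$, so the sum of $\ell_k$ is $m\ell_{k+1}$.

We read words from left to right, keeping track of a mode $\omega$
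and a score. The letter $\mathtt a$ scores $\ell_0(\omega)$ and then
applies $\pi_0$. The letter $\mathtt b$ scores
$-\theta\ell_1(\omega)$ and then applies $\pi_1$. It follows that
\begin{equation}
\label{score}
w_k\ \text{ scores }\ (-\theta)^{-k}\ell_k(\omega)\ \text{ and sends }\
\omega\ \text{ to }\ \pi_k\omega.
\end{equation}
Indeed, by induction $w_k^M$ returns to $\omega$ with score
$(-\theta)^{-k}m\ell_{k+1}(\omega)$. Then $w_{k-1}$ adds
$(-\theta)^{1-k}\ell_{k+1}(\omega)$, and $\theta^2=m\theta+1$.
So the value of $w_k$ decays like $\Theta^{-k}$, while its score decays
like $\theta^{-k}$.

Fix any starting mode, and let $Y_t$ be the score of the prefix of $w$
of length $t$.

\begin{lemma}[Sign]
We have $|Y_t|\leq 5\theta/4$ for all $t$. Suppose $t$ has level $j$,
the prefix ends in mode $\omega$, and $\sigma=1$ at the positions of
$\pi_j^{-1}\omega$, $\pi_j^{-2}\omega$ and $\pi_j^{-3}\omega$. Then
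$$
(-1)^j\ell_{j+1}(\omega)\,Y_t\geq\theta^{-j-1}/2.
$$
\end{lemma}

\startproof
Write the prefix as in Equation \ref{prefix}. Let $P_i$ be the sum of
$\ell_i$ over the $c_i$ modes from which the blocks $w_i$ are read.
These modes are consecutive on a cycle of $\pi_i$. So $P_i$ is the
constant value of $\ell_{i+1}$ there, times the sum of $\sigma$ over
an arc. Put
$$
\Sigma_i=P_i-P_{i+1}/\theta+P_{i+2}/\theta^2-\cdots.
$$
Then $Y_t=(-\theta)^{-j}\Sigma_j$, and
$|\Sigma_i|/\theta\leq(m+1)/(\theta-1)<5/4$. This gives the first
assertion.

Changing the signs of $\ell_0$ and $\ell_1$ commutes with both
permutations and negates all scores. So we may assume
$\ell_{j+1}(\omega)=1$, and we must show $\Sigma_j\geq1/(2\theta)$.
If $c_j\geq2$, then $P_j\geq2$ and $\Sigma_j\geq3/4$.

Suppose $c_j=1$. Then $P_j=1$, and $\omega'=\pi_j^{-1}\omega$ has
$\ell_j=1$. The blocks $w_{j+1}$ end at $\omega'$. Thus $m-P_{j+1}$ is
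the sum of $\sigma$ over the positions of the $M-c_{j+1}$ remaining
modes
$$
\omega',\quad \pi_{j+1}\omega',\quad \pi_{j+1}^2\omega',\quad\dots
$$
of the cycle. Since $\pi_j$ and $\pi_{j+1}$ move in opposite
directions, this arc starts along the three positions in the
hypothesis. There are two cases.
\begin{itemize}
\item If $c_{j+1}\leq M-2$, then $P_{j+1}\leq m-2$. Hence
$\Sigma_{j+1}\leq m-3/4$.
\item If $c_{j+1}=M-1$, then $P_{j+1}=m-1$. The blocks $w_{j+2}$ end
at $\pi_{j+1}\omega'$, where $\ell_{j+1}=1$. So $P_{j+2}\geq-1$ and
$\Sigma_{j+2}\geq-9/4$. Again $\Sigma_{j+1}\leq m-3/4$.
\end{itemize}
In both cases $\Sigma_j\geq1-(m-3/4)/\theta\geq3/(4\theta)$.
\endproof

We single out three modes:
$$
\sS=(0,-1,1),\qquad \sB=(0,1,-1),\qquad \sE=\pi_0^4\,\sS.
$$
The Sign Lemma applies to $\sS$ and $\sB$ at every level, and to $\sE$
at even levels. It gives
\begin{equation}
\label{signs}
\begin{array}{ll}
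Y_t\geq\theta^{-j-1}/2 & \text{in mode $\sS$, and in mode $\sE$ if $j$
is even,}\\
Y_t<0 & \text{in mode $\sB$.}
\end{array}
\end{equation}

\subsection{Dividers}

Define $\Phi$ on $I\times\R\times Q$ as follows. Given $(x,y,\omega)$,
read the letter of $x$ from the mode $\omega$. Replace $x$ by $R(x)$,
subtract the score from $y$, and update the mode. This is an injective
piecewise translation. Let $\Omega$ be the part where
$|y|\leq2\theta$. Given constants $A\geq1$ and $r>0$, the cut set is
the union of three parts of $\Omega$:
$$
\{y>0\}\times\{\sS\},\qquad \{y<0\}\times\{\sB\},\qquad
\{|y|\leq Ax,\ x\leq r\}\times\{\sE\}.
$$
A {\it divider\/} is the reverse of the resulting unit.

\begin{lemma}[Divider]
Given $A$, choose $r$ small enough. Then the following holds for all
large even $k$. If $|\xi|<\Theta^{-k}$ and $|\zeta|\leq A\Theta^{-k}$,
the $\Phi$-orbit of
$$
(\xi,\ 2\theta^{-k}+\zeta,\ \sS)
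$$
stays in $\Omega$ and first returns to the cut set at time $4n_k$, at
the point
$$
(4\Theta^{-k}+\xi,\ \zeta,\ \sE).
$$
At the intermediate times when the mode is $\sS$ or $\sB$, we have
$|y|\geq\theta^{-k}$.
\end{lemma}

\startproof
Choose $j_0$ so that $\theta^{-j-1}/4>2A\Theta^{1-j}$ for all $j>j_0$,
and take $r=\Theta^{-j_0-1}/4$. Take $k\geq2$ so large that
$A\Theta^{-k}\leq\theta^{-k}$ and $5\Theta^{-k}\leq r$.

By Lemma \ref{rotation}, the itinerary of $\xi$ begins with $w_k^4$.
At time $t\leq4n_k$ the coordinates are
$$
x=\xi+x_t,\qquad y=2\theta^{-k}+\zeta-Y_t.
$$
So $|y|<2\theta$. The score of $w_k^4$ is
$(\sigma_0+\sigma_1+\sigma_2+\sigma_3)\theta^{-k}=2\theta^{-k}$.
Hence the point at time $4n_k$ is as stated, and it lies in the cut
set.

Now let $0<t<4n_k$ have level $j$. If $j=k$, the position is $1$, $2$
or $3$, and there is nothing to check. Suppose $j<k$. In mode $\sB$,
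Equation \ref{signs} gives $y>\theta^{-k}$. If $j\leq k-2$, and the
mode is $\sS$ or else the mode is $\sE$ with $j$ even, it gives
\begin{equation}
\label{below}
y\leq3\theta^{-j-2}-\theta^{-j-1}/2\leq-\theta^{-j-1}/4\leq-\theta^{-k}.
\end{equation}

Consider mode $\sS$ with $j=k-1$. The prefix is
$w_k^cw_{k-1}^{c'}$ with $c\leq3$. After $w_k^c$ we have
$\ell_0=\sigma_c$, and $\pi_1$ preserves this value. So $c=0$, and then
$c'=M$. Thus $Y_t=m\theta^{1-k}$, and again $y\leq-\theta^{-k}$.

Finally consider mode $\sE$. If $j$ is odd, then
$x_t<-\Theta^{-k}$, so $x<0$. If $j$ is even, then
$\Theta^{-j-1}/2<x<2\Theta^{1-j}$. For $j\leq j_0$ this gives $x>r$.
For $j>j_0$, Equation \ref{below} gives $|y|>Ax$.
\endproof

We also need to know where an arbitrary long flight goes.

\begin{lemma}[Long Flight]
Let $k$ be even and let $\delta>0$. There is a $T$ such that every
$\Phi$-orbit segment of length $T$ that avoids the cut set passes
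within $\delta$ of both points
$$
(M\Theta^{-k},\,-m\theta^{-k},\,\sS),\qquad
(M\Theta^{-k},\,m\theta^{-k},\,\sB).
$$
Also, almost every flight is finite.
\end{lemma}

\startproof
Take a large even $l$. Within a time bounded in terms of $l$, the
coordinate $x$ comes within $\Theta^{-l-3}$ of $0$. The itinerary then
continues with $w_{l+1}^M$. Cut this word into its $M(M+1)$ blocks
$w_l$ and $w_{l-1}$.

The copies of $w_{l+1}$ start at all the modes of a cycle of $\pi_1$,
on which $\ell_1$ takes both signs. Each copy begins with $w_l^M$,
which runs through all the modes with that value of $\ell_1$. So both
$\sS$ and $\sB$ occur at cut points. At these two times $x$ is
$O(\theta^{-l})$, and the two values of $y$ differ by
$O(\theta^{-l})$. Since the orbit avoids the cut set, $y\leq0$ at the
first time and $y\geq0$ at the second. So both values of $y$ are
$O(\theta^{-l})$.

If $l$ is large, the itinerary after each of these times begins with
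$w_k^M$. By Equation \ref{score}, this word carries $(0,0,\sS)$ and
$(0,0,\sB)$ to the two stated points. This proves the first assertion.

The two times just found depend only on the initial $x$ and $\omega$.
Letting $l\to\infty$, we see that for each $(x,\omega)$ at most one
value of $y$ has a forward orbit that avoids the cut set forever. So
almost every flight has a last point, and hence also a first point.
\endproof

\section{Simulating the Machine}

\subsection{The Construction}
\label{construction}

We build a circuit $g$ out of the following units.
\begin{itemize}
\item Two {\it entry readers\/}, each with one divider. The
{\it target\/} of these dividers is the state $q_0$.
\item One {\it state reader\/} for each non-halting state $q$. It has
one divider for each residue of $\kappa$ mod $165$ that is divisible by
$11$. The target of this divider is the next state of the computation.
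\end{itemize}
We will place every unit by a linear map, and $|z|$ always refers to
the placed coordinates. For a reader, $x$ and $y$ continue to denote
its original coordinates.

\medskip\noindent{\bf Step 1: Cones.}
Give each unit its own line through the origin, and choose one extra
line. Choose thin closed cones around the two rays of each line, so
that different cones meet only at the origin. Place each reader so that
$(1,0)$ goes to a vector $d$ on its line. Choose $L_0$ so that, for
each reader, all cones other than its own two lie in
$\{|x|\leq L_0|y|\}$. An {\it entrance point\/} of a reader is an input
point that lies in one of those other cones.

\medskip\noindent{\bf Step 2: Readers.}
Let $L=3\mu^J$, where $J$ is a large integer. An entry reader has one
{\it exit cone\/} in its output sheet, namely
$$
E=\Big\{\frac{L}{3\Theta}|y|\leq x\leq\frac23L|y|\Big\}.
$$
For a state reader and $J-165<h\leq J$, put
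$$
E_h=\Big\{y>0,\quad \frac12\leq\frac{x}{(-\mu)^hy}\leq2\Big\}.
$$
These cones are disjoint. The exit cone for the divider of the residue
$\kappa$ is the $E_h$ with $h\equiv2\kappa$ mod $165$.

Suppose the flight from an entrance point $z$ ends in an exit cone. By
the Reader Lemma it ends at $z+(-\Theta)^{-k}d$. Here $k$ is even for
$E$, and $k\equiv h$ mod $2$ for $E_h$. Put $(k^*,v_1)=(k,d)$ if $k$ is
even, and $(k^*,v_1)=(k+1,-\Theta d)$ if $k$ is odd. Then $k^*$ is
even, $v_1$ depends only on the exit cone, and the flight ends at
\begin{equation}
\label{exit}
\Theta^{-k^*}v_1+z,\qquad |z|\leq c_0\Theta^{-k^*}/L,
\end{equation}
where $c_0$ does not depend on $L$. Choose $J$ so large that
$L\geq10\Theta L_0$ and the following hold.
\begin{enumerate}
\item[(a)] The exit cones of a reader lie in its own two cones.
\item[(b)] On the flight from an entrance point $z$, every point of the
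body has norm at least $2|z|$.
\item[(c)] In Equation \ref{exit}, write $z$ as $\alpha v_1$ plus a
vector on the line of the relevant divider. Then
$|\alpha|<\Theta^{-k^*}/4$.
\end{enumerate}
Condition (b) can be met because $|x|\geq L|y|$ in the body, while
$|x|\leq L_0|y|$ at $z$.

\medskip\noindent{\bf Step 3: Dividers.}
Each divider gets an exponent $a$ and an integer $b$. For the two entry
dividers, $a=15$ and $b=1$. For the divider of $E_h$, let $\gamma$ be
the ratio from Equation \ref{ratios}. Let $h^*$ be whichever of $h$ and
$h-165$ is even, and put
$$
a=165\gamma,\qquad b=\gamma h^*/2.
$$
The number $b$ is an integer because $h^*/2\equiv\kappa$ mod $165$.
Note that
\begin{equation}
\label{arithmetic}
2\kappa=165k+h\qquad\Longrightarrow\qquad \gamma\kappa=ak^*/2+b.
\end{equation}

Let $v_2$ be the vector on the divider's line whose $y$-coordinate, for
the reader of the target state, is $\mu^{-2b}$. If the target is the
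halting state, let $v_2$ be any nonzero vector on that line. Place the
divider so that $(4,0)$ goes to $v_1$ and $(0,2)$ goes to $v_2$.

Choose $A$ so large that, in the divider's original coordinates, the
exit cone lies in $\{|y|\leq Ax\}$, and the second coordinate of $z$ in
Equation \ref{exit} has modulus at most $A\Theta^{-k^*}$. The first
requirement can be met by (a). Choose $r$ as in the Divider Lemma. By
(c) and that lemma, when $k^*$ is large the divider carries
\begin{equation}
\label{divide}
\Theta^{-k^*}v_1+z\ \text{ in mode }\sE\qquad\text{to}\qquad
z'=\theta^{-k^*}v_2+z\ \text{ in mode }\sS.
\end{equation}

\medskip\noindent{\bf Step 4: Wiring.}
Truncate the cones of Step 1 at a small norm $r_0$, so that they fit in
the input sheets of the readers that do not own them. Truncate the exit
cones at a norm $r_1$, chosen below. We add the following maps to the
units. Each preserves placed coordinates.
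\begin{itemize}
\item Each exit cone is sent to the input of its divider, in mode
$\sE$.
\item The output points of a divider that have mode $\sS$ and lie in
the cone around $v_2$ are sent to the input of the target's reader. If
the target is the halting state, they are sent to a new sheet $H$
consisting of sinks.
\end{itemize}
The result $g$ is injective, because different dividers have different
cones.

Let $U$ be the union of all the truncated cones of Step 1. We regard
$U$ as a set of sources of $g$. The two cones owned by the first entry
reader lie in the input of the second, and all the others lie in the
input of the first. Let $S\subset U$ be one of the cones around the
extra line.

Each unit also has two sets $V^+$ and $V^-$ of {\it call points\/} in
its body. For a reader, $V^\pm$ consists of the body points in the cone
around $\pm d$. For a divider, $V^+$ consists of the body points of
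mode $\sB$ in the cone around $v_2$, and $V^-$ consists of those of
mode $\sS$ in the cone around $-v_2$. Each call point has a
{\it twin\/}, the point of $U$ with the same placed coordinates.
Distinct call points have distinct twins, and no twin lies in $S$.

Say that an entrance point of a state reader {\it represents\/}
$\kappa$ if its $y$-coordinate is within $1\%$ of $\mu^{-2\kappa}$. As
$r_1\to0$, the index $k^*$ in Equation \ref{exit} tends to infinity
uniformly, and $|z|=O(\Theta^{-k^*})=o(\theta^{-k^*})$. So we can
choose $r_1$ so small that, whenever the flight from an entrance point
$z$ ends in a truncated exit cone, the following hold.
\begin{enumerate}
\item[(d)] Equation \ref{divide} applies, and $z'$ lies in the
truncated cone around $v_2$.
\item[(e)] If the target is not the halting state, $z'$ represents
$ak^*/2+b$.
\item[(f)] The point $z'$, and every call point on the divider flight,
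have norm at least $2|z|$.
\end{enumerate}
For (f) we use the last assertion of the Divider Lemma.

\subsection{Properties of the Circuit}

\begin{lemma}[Doubling]
The forward $g$-orbit of an entrance point $z$ is finite, and its
length is bounded in terms of a lower bound on $|z|$. The norms of
successive entrance points on it at least double. Every call point on
it has norm at least $2|z|$. The circuit $g$ has no cycles, and almost
every chain of $g$ is finite.
\end{lemma}

\startproof
The assertions about norms follow from (b) and (f). Entrance points
that follow a divider have norm at most $r_0$, so the number of flights
is bounded. The length of a reader flight is bounded because $|y|$ is
comparable to the norm at an entrance point. The length $4n_{k^*}$ of a
divider flight is bounded by Equation \ref{exit}.

A cycle cannot stay in one unit, because $R$ has no periodic point. So
it would pass through an entrance point, which is impossible. Almost
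every flight is finite, and a chain that passes through three flights
contains an entrance point. This gives the last assertion.
\endproof

Call $u\in U$ {\it fatal\/} if its $g$-chain ends in $H$.

\begin{lemma}[Simulation]
If $\MM$ does not halt, no point is fatal. If $\MM$ halts, there are
arbitrarily large even $k$ such that every $u\in U$ with
\begin{equation}
\label{window}
2\Theta^{-k}\leq L|y|\leq\Theta^{1-k}/2
\end{equation}
is fatal. Here $y$ is the coordinate of $u$ for its entry reader.
\end{lemma}

\startproof
If the chain of $u$ gets past the entry reader, then $k=2c$ is even. By
(e), the chain arrives at the reader of $q_0$ at a point representing
$15c+1$.

Suppose a chain arrives at a state reader at a point representing
$\kappa$. Write $2\kappa=165k+h$ with $J-165<h\leq J$. Then
$\Theta^{-k}=\mu^h\mu^{-2\kappa}$, so Item 2 of the Reader Lemma
applies to this $k$, and the flight ends in the untruncated cone $E_h$.
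The chain continues exactly when $11$ divides $\kappa$ and the endpoint
has norm at most $r_1$. In that case, by (e) and Equation
\ref{arithmetic}, it arrives either in $H$ or at the next state at a
point representing $\gamma\kappa$. So the chain follows the computation
of \S\ref{machines} for as long as it lasts. This proves the first
assertion.

Suppose $\MM$ halts in $n$ steps. Take $k=2c$, where $c$ is large and
$11^n$ divides $15c+1$. By the Reader Lemma, a point satisfying
Equation \ref{window} passes through $E$. All the integers in the
ensuing computation are at least $(15c+1)/55^n$. So for large $c$ the
truncation at $r_1$ never interferes, and the chain reaches $H$.
\endproof

\begin{lemma}[Trap]
Suppose $\MM$ halts. Then the fatal points of $S$ contain an open set.
Moreover, there is a $T_1$ such that any $T_1$ consecutive body points
of any flight include a point of $V^+$ and a point of $V^-$ whose twins
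are fatal.
\end{lemma}

\startproof
The first assertion follows from Equation \ref{window}. For the second,
it suffices to find, in each of $V^+$ and $V^-$, a small open set with
fatal twins that every long flight must visit.

On a long stretch of a reader flight, the values of $x$ are nearly
dense in $I$, and so $|y|$ is very small. The flight therefore passes
close to any prescribed small multiple of $d$. For each sign, choose
such a multiple whose twin satisfies Equation \ref{window} strictly.

By the Long Flight Lemma, a long divider flight passes close to any
prescribed point
$$
\frac M4\,\Theta^{-l}v_1\pm\frac m2\,\theta^{-l}v_2,\qquad l\text{ even},
$$
in the mode belonging to $V^\pm$. For large $l$ this point is interior
to $V^\pm$. The value of $|y|$ at its twin is asymptotic to a nonzero
constant times $\theta^{-l}$. The ratio between the values for $l$ and
$l+2$ tends to $\theta^2\leq\mu^{150}$, while the window in Equation
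\ref{window} has ratio $\mu^{165}/4$. So, for large $k$, one of these
twins lies strictly inside the window.
\endproof

\section{The Recursion}

\subsection{Calls and Returns}

Let $X$ be the polygon on which $g$ acts. We first define a circuit
$\widehat g$ on $X\times\{+,-\}$. It acts by $g$ in the lane $+$, and
by $g^{-1}$ in the lane $-$. If $z$ is a sink of $g$ outside $H$, it
sends $(z,+)$ to $(z,-)$. We call the chains of $\widehat g$
{\it runs\/}. No run is a cycle.

A run is {\it rooted at\/} $u\in U$ if it lies over the $g$-chain that
starts at $u$. If $u$ is not fatal, there is one such run, and it goes
from $(u,+)$ to $(u,-)$. If $u$ is fatal, there are two. One goes from
$(u,+)$ to $H\times\{+\}$, and the other goes from $H\times\{-\}$ to
$(u,-)$.

The call points of $\widehat g$ are the points of $V^+\times\{+\}$ and
$V^-\times\{-\}$, for all the units. Define $G$ by changing
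$\widehat g$ as follows. For each call point $p$, with twin $u$, put
$$
G(p)=(u,+),\qquad G(u,-)=\widehat g(p).
$$
The second value is undefined if $\widehat g(p)$ is. We refer to these
two steps as a {\it call\/} and a {\it return\/}. Since $(u,+)$ was a
source and $(u,-)$ was a sink, $G$ is a circuit.

\begin{lemma}[Call]
Let $u\in U$. The $G$-orbit of $(u,+)$ either reaches $(u,-)$ or ends
in $H\times\{+\}$, after a time that is bounded in terms of a lower
bound on $|u|$. Until then, every return matches an earlier call. If
$u$ is fatal, the second alternative holds. If $\MM$ does not halt, the
first alternative always holds.
\end{lemma}

\startproof
The $G$-orbit follows the run from $(u,+)$, making a call at each call
point. By the Doubling Lemma this run has bounded length, and the twins
of its call points have norm at least $2|u|$. There are no such twins
when $|u|>r_0/2$. By induction downwards on the scale of $u$, each call
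either ends the orbit in $H\times\{+\}$ or brings it back to the same
run, in bounded time. The lemma follows. For the last assertion we use
the Simulation Lemma.
\endproof

\begin{lemma}
\label{nocycle}
If $\MM$ does not halt, then $G$ has no cycles.
\end{lemma}

\startproof
Suppose there is a cycle. Among the runs that it meets, choose one that
is not rooted, if possible. Otherwise choose one whose root has least
norm. Every call comes back, so the cycle follows this run to its last
point. That point is not a sink of $G$. Hence it is $(u,-)$, where $u$
is the twin of a call point $p$, and our run is rooted at $u$.

The cycle continues on the run that contains $p$. By the Doubling
Lemma, that run is either not rooted, or is rooted at a point of norm
at most $|u|/2$. This contradicts our choice.
\endproof

\subsection{The Bound on Chains}

\begin{lemma}
\label{bounded}
If $\MM$ halts, the lengths of the chains of $G$ are bounded, and none
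of them is a cycle.
\end{lemma}

\startproof
We bound the length of an arbitrary finite orbit segment of $G$. Say
that a call is {\it completed\/} if the matching return also belongs to
the segment. Replace each maximal completed call, together with
everything up to its return, by a single step of $\widehat g$. By the
Call Lemma, no return is left after an uncompleted call. So what
remains is a sequence of {\it pieces\/} of runs, which are separated
first by unmatched returns and then by uncompleted calls.

A call with a fatal twin is never completed. By the Trap Lemma, we get
the following.
\begin{quote}
$(*)$ A piece contains at most $T_1$ consecutive body points of a
flight in one lane.
\end{quote}
Since $x_t\neq0$ for $t\geq1$, there is an $r_2>0$ with the following
property.
\begin{quote}
$(**)$ If $z$ is an entrance point with $|z|<r_2$, the first $T_1+1$
iterates of $z$ under $g$ lie in the body of the reader and have norm
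at least $r_2$.
\end{quote}
The argument for $(*)$ also shows that a call whose twin has norm less
than $r_2$ is never completed. By the Call Lemma, the deleted stretches
have bounded length. It remains to bound the lengths of the pieces and
their number.

In each lane, a piece lies over part of a chain of $g$. By $(*)$, each
flight contributes a bounded number of points to it. Suppose the piece
contains the whole reader flight from an entrance point $z$ that
follows a divider. Then $r_2\leq|z|\leq r_0$, by $(*)$ and $(**)$.
These norms at least double along a chain of $g$. So the piece meets a
bounded number of flights, and has bounded length.

Let $u_1,u_2,\dots$ be the twins of the uncompleted calls, in order.
The call point with twin $u_{i+1}$ lies on the run that starts at
$(u_i,+)$. Hence $|u_{i+1}|\geq2|u_i|$. We claim that
$|u_2|\geq r_2$. This is clear if $|u_1|\geq r_2$. Otherwise, by $(*)$,
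the second call is made at one of the first $T_1$ iterates of $u_1$,
and $(**)$ applies. Since every $|u_i|\leq r_0$, the number of
uncompleted calls is bounded.

Now let the unmatched returns be made from $(u_1,-),(u_2,-),\dots$,
listed in {\it reverse\/} order of time. The call point with twin
$u_{i+1}$ immediately precedes, on its run, the piece that ends at
$(u_i,-)$. This run is rooted at $u_i$, so again
$|u_{i+1}|\geq2|u_i|$. Read backwards, the piece that ends at $(u_1,-)$
follows the $g$-orbit of $u_1$. If $|u_1|<r_2$, then by $(*)$ the call
point with twin $u_2$ lies over one of the first $T_1+1$ iterates of
$u_1$. So $|u_2|\geq r_2$ here too, and the number of unmatched returns
is bounded.
\endproof

\section{Proof of the Main Theorem}

\subsection{An Ergodic Base}

On the unit square, with coordinates mod $1$, define
$$
\rho(x,y)=(x+\sqrt2,\ y+\sqrt2\,\chi(x)),\qquad
\chi=1_{[0,1/2)}-1_{[1/2,1)}.
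$$
This is a PET without periodic points.

\begin{lemma}
\label{base}
The map $\rho$ is ergodic. For every nonempty open set $O$ there is a
bound on the length of the orbit segments that avoid $O$.
\end{lemma}

\startproof
Conze and Keane [{\bf CK}] proved that, for every irrational $\alpha$,
the map $(x,j)\mapsto(x+\alpha,j+\chi(x))$ is ergodic on
$(\R/\Z)\times\Z$. Suppose $\sum f_n(x)e^{2\pi iny}$ is
$\rho$-invariant. Then $f_n(x)e^{2\pi in\sqrt2 j}$ is invariant under
the Conze--Keane map with $\alpha=\sqrt 2$, and so is constant. Hence
$f_n=0$ for $n\neq0$, and $f_0$ is constant.

For the second assertion we use Furstenberg's argument [{\bf F}].
If arbitrarily long segments avoid $O$, a limit of their empirical
measures is a probability measure $\nu$ on the torus with $\nu(O)=0$.
Its $x$-marginal is Lebesgue measure. So the discontinuities of $\rho$
are $\nu$-null, and $\nu$ is invariant. The vertical translates of
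$\nu$ are also invariant, and their average is area. Since area is
ergodic, $\nu$ is area. This is a contradiction.
\endproof

\subsection{Attaching a Circuit to the Base}

Let $\Gamma$ be either $G$ or $g$, and let $X$ now denote the polygon
on which $\Gamma$ acts. When $\Gamma=G$ we write $S$ and $H$ for
$S\times\{+\}$ and $H\times\{+\}$. Let $W\supset S$ be the polygon of
sources. Let $D'\subset W$ be the set of sources whose chains end in
$H$, and put $D=D'\cap S$. By the Simulation, Trap and Call Lemmas:
\begin{itemize}
\item If $\MM$ halts, $D$ contains a nonempty open set, up to a null
set.
\item If $\MM$ does not halt, $D$ is empty.
\end{itemize}

Let $B$ be a polygon containing four disjoint translates
$W_0,\dots,W_3$ of $W$. Write $S_i,D_i,D_i'$ for the copies of
$S,D,D'$ in $W_i$. Let $\psi$ be the involution of $B$ that exchanges
$D_0$ with $D_1$ and $D_2$ with $D_3$ by translation, and fixes
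everything else.

\begin{lemma}[Splicing]
Given a PET $\beta$ of $B$, we can construct a PET $f$ of a square
containing $B$ with the following properties, up to a null set.
\begin{enumerate}
\item The first return map of $f$ to $B$ is $\beta\psi$.
\item If $\Gamma$ has no cycles, every orbit that misses $B$ is
aperiodic.
\item If almost every chain of $\Gamma$ is finite and is not a cycle,
every orbit meets $B$. If in addition the chains have bounded length,
the return time to $B$ is bounded.
\end{enumerate}
\end{lemma}

\startproof
Let $Z=X\times\{+,-\}\times\{0,1\}$. Define a PET $F$ of $B\sqcup Z$ as
follows.
\begin{itemize}
\item $F$ fixes $B-(W_0\cup W_1)$. For $i=0,1$ it sends the copy of
$z\in W$ in $W_i$ to $(z,+,i)$.
\item $F(z,+,i)=(\Gamma z,+,i)$ if $z$ is not a sink. At a sink,
$F(z,+,i)$ is $(z,-,1-i)$ if $z\in H$, and is $(z,-,i)$ otherwise.
\item $F(z,-,i)=(\Gamma^{-1}z,-,i)$ if $z$ is not a source. At a
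source, $F(z,-,i)$ is the copy of $z$ in $W_i$.
\end{itemize}
The first return map of $F$ to $B$ is the involution $\tau$ that
exchanges $D_0'$ with $D_1'$. Almost every orbit that misses $B$ lies
over a cycle or a two-sided infinite chain of $\Gamma$.

We use the following principle. Given PETs of $B\sqcup Z_1$ and
$B\sqcup Z_2$, extend each by the identity to
$B\sqcup Z_1\sqcup Z_2$. The first return map of their composition to
$B$ is the composition of their first return maps. The return time is
at most the sum of the two return times involved, and an orbit that
misses $B$ is such an orbit for one of the factors. This holds because
each factor fixes a point while the point is in the other factor's set
$Z_i$.

Let $\iota$ be the PET of $B$ that exchanges $S_0$ with $S_2$ and $S_1$
with $S_3$. Then $\tau\iota\tau\iota=\psi$, as one checks on the copies
of $D$, of $D'-S$ and of $S-D'$. Let $F'$ be a copy of $F$ that uses a
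second copy of $Z$. The composition $\beta F'\iota F\iota$ has the
three stated properties.

Finally, lay all the sheets in a large square with integer side. Cut
the rest of the square into small polygons, each of which has a
translate in $B$. For each of them, compose our map with the involution
that exchanges the polygon with its translate. By the same principle,
the three properties persist.
\endproof

After using this lemma we rescale the square to have side $1$.

\subsection{The End of the Proof}

Take $\Gamma=G$. Let $B$ consist of two copies $B_+$ and $B_-$ of a
square with large integer side, and rescale $\rho$ to act on this
square. Put $W_0$ and $W_2$ in $B_+$, and put $W_1$ and $W_3$ at the
same positions in $B_-$. Let $\beta$ act by $\rho$ on $B_+$ and by
$\rho^{-1}$ on $B_-$. Let $f$ be given by the Splicing Lemma.

Suppose $\MM$ does not halt. Then $\psi$ is the identity, and the first
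return map $\beta$ has no periodic point. By Lemma \ref{nocycle} and
the Splicing Lemma, almost every point is aperiodic under $f$. Hence
$f$ has no periodic point, and $\widehat\Lambda$ is the whole square.

Suppose $\MM$ halts. The map $\psi$ switches the two copies of the
square over the set $D_0\cup D_2$. So an orbit of $\beta\psi$ follows a
$\rho$-orbit forwards until it meets this set, then follows it
backwards until it meets the set again, and then repeats. Since $D$
contains an open set, Lemma \ref{base} shows that the periods of
$\beta\psi$ are bounded. By Lemma \ref{bounded} and the Splicing Lemma,
almost every orbit of $f$ meets $B$, and the return time is bounded. So
the periods of $f$ are bounded. Hence $f$ has finite order and
$\widehat\Lambda$ is empty. This proves the Main Theorem.

\subsection{Ergodicity}

To prove Theorem \ref{ergodic}, take $\Gamma=g$. Let $B$ be one square
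with large integer side, and let $\beta$ be $\rho$, rescaled. Before
rescaling, $\rho$ translates $[0,1/4]^2$ to a disjoint square. So, if
$B$ is large, we can arrange that $\beta$ translates $W_0$ to $W_1$ and
$W_2$ to $W_3$. Let $f$ be given by the Splicing Lemma. By the Doubling
Lemma, almost every orbit of $f$ meets $B$.

If $\MM$ does not halt, the first return map to $B$ is $\beta$, which
is ergodic. Hence $f$ is ergodic. If $\MM$ halts, then $\beta\psi$
fixes every point of $D_1$. So $f$ has a nonempty open set of periodic
points, and it is not ergodic. This proves Theorem \ref{ergodic}.

\section{References}

\begingroup
\parindent=0pt
\parskip=6pt

[{\bf AKT}] R. Adler, B. Kitchens and C. Tresser, {\it Dynamics of
non-ergodic piecewise affine maps of the torus\/}, Ergodic Theory
Dynam. Systems {\bf 21} (2001).

[{\bf AKY}] I. Alevy, R. Kenyon and R. Yi, {\it A family of minimal and
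renormalizable rectangle exchange maps\/}, arXiv:1803.06369.

[{\bf BC}] M. Boshernitzan and C. Carroll, {\it An extension of
Lagrange's theorem to interval exchange transformations over quadratic
fields\/}, J. Anal. Math. {\bf 72} (1997).

[{\bf Be}] C. H. Bennett, {\it Logical reversibility of computation\/},
IBM J. Res. Develop. {\bf 17} (1973).

[{\bf BHM}] X. Bressaud, P. Hubert and A. Maass, {\it Persistence of
wandering intervals in self-similar affine interval exchange
transformations\/}, Ergodic Theory Dynam. Systems {\bf 30} (2010).

[{\bf BKS}] S. Barbieri, J. Kari and V. Salo, {\it The group of
reversible Turing machines\/}, AUTOMATA 2016, Lecture Notes in Comput.
Sci. {\bf 9664}.

[{\bf Bo}] M. Boshernitzan, {\it Rank two interval exchange
transformations\/}, Ergodic Theory Dynam. Systems {\bf 8} (1988).

[{\bf Bu}] J. Buzzi, {\it Piecewise isometries have zero topological
entropy\/}, Ergodic Theory Dynam. Systems {\bf 21} (2001).

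[{\bf CK}] J.-P. Conze and M. Keane, {\it Ergodicit\'e d'un flot
cylindrique\/}, S\'eminaire de Probabilit\'es, Univ. Rennes (1976).

[{\bf Co}] J. H. Conway, {\it Unpredictable iterations\/}, Proc. Number
Theory Conference, Boulder (1972).

[{\bf F}] H. Furstenberg, {\it Strict ergodicity and transformation of
the torus\/}, Amer. J. Math. {\bf 83} (1961).

[{\bf Hoo}] W. P. Hooper, {\it Renormalization of polygon exchange maps
arising from corner percolation\/}, Invent. Math. {\bf 191} (2013).

[{\bf KCG}] P. Koiran, M. Cosnard and M. Garzon, {\it Computability with
low-dimensional dynamical systems\/}, Theoret. Comput. Sci. {\bf 132}
(1994).

[{\bf KLV}] K. L. Kouptsov, J. H. Lowenstein and F. Vivaldi,
{\it Quadratic rational rotations of the torus and dual lattice maps\/},
Nonlinearity {\bf 15} (2002).

[{\bf KO}] J. Kari and N. Ollinger, {\it Periodicity and immortality in
reversible computing\/}, MFCS 2008, Lecture Notes in Comput. Sci.
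{\bf 5162}.

[{\bf Mi}] M. Minsky, {\it Computation: Finite and Infinite Machines\/},
Prentice-Hall (1967).

[{\bf Mo}] C. Moore, {\it Unpredictability and undecidability in
dynamical systems\/}, Phys. Rev. Lett. {\bf 64} (1990).

[{\bf PH}] P. K. Hooper, {\it The undecidability of the Turing machine
immortality problem\/}, J. Symbolic Logic {\bf 31} (1966).

[{\bf R}] G. Rauzy, {\it \'Echanges d'intervalles et transformations
induites\/}, Acta Arith. {\bf 34} (1979).

[{\bf S0}] R. E. Schwartz, {\it The Octagonal PET I: Renormalization and
Hyperbolic Symmetry\/}, arXiv:1209.2390.

[{\bf S1}] R. E. Schwartz, {\it The Octagonal PET II: The Topology of
the Limit Sets\/}, arXiv:1210.0179.

[{\bf Th}] W. P. Thurston, {\it On the geometry and dynamics of
diffeomorphisms of surfaces\/}, Bull. Amer. Math. Soc. {\bf 19} (1988).

\endgroup

\end{document}
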